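\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Twists of norm one]{Complete metric approximation property for twisted Araki-Woods algebras: twists of norm one}
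\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the antipode of a twisted Fock space, we continue second quantisation analytically to the unit disc without assuming that the twist is a strict contraction. This yields the $w^{\ast}$-complete metric approximation property for all mixed $q$-Araki-Woods algebras with $q_{ij}\in[-1,1]$ and $q_{ii}\neq 1$, and for all twisted Araki-Woods algebras over finite-dimensional spaces whose field operators are bounded. We also construct a twist of norm one on an infinite-dimensional space, with bounded field operators, whose algebra fails even the $w^{\ast}$-operator approximation property.
\end{abstract}
\maketitle

\section{Introduction}

Many arguments about von Neumann algebras begin by approximating the identity map by maps of finite rank. For a non-injective algebra these maps cannot be completely positive. They may still be completely contractive, and then the algebra has the \textbf{$w^\ast$-complete metric approximation property} ($w^\ast$-CMAP). This notion grew out of Haagerup's work on free groups \cite{Ha} and the theory of weak amenability \cite{CH}. Since the work of Ozawa and Popa \cite{OP} it has been a standard hypothesis in rigidity theorems. A much weaker condition, with no bound on the norms, is the \textbf{$w^\ast$-operator approximation property} ($w^\ast$-OAP) studied by Haagerup and Kraus \cite{HK}.

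Deformed Fock spaces supply a large family of algebras on which to test these properties. Bo\.zejko and Speicher \cite{BS} attach a Fock space to every self-adjoint contraction $T$ on $\HH\otimes\HH$ that satisfies the braid relation. We call such a $T$ a twist. The field operators on this space generate the \textbf{twisted Araki-Woods algebra} $\Gamma_T(\HH)$. Its modular theory was developed by Correa da Silva and Lechner \cite{CL}, under a condition on $T$ known as crossing symmetry. If $T$ is $q$ times the flip, one obtains Hiai's $q$-Araki-Woods algebras \cite{Hi}. Replacing $q$ by a symmetric matrix $(q_{ij})$ gives the mixed $q$-Araki-Woods algebras.

Houdayer and Ricard \cite{HR} proved the $w^\ast$-CMAP for $T=0$, and Avsec \cite{Av} proved it for the tracial $q$-Gaussian algebras (see also \cite{W2}). Avsec, Brannan and Wasilewski \cite{ABW} then obtained it for all $q$-Araki-Woods algebras with $|q|<1$. The mixed algebras with $\sup|q_{ij}|<1$ were treated by Junge and Zeng \cite{JZ} in the tracial case and by Bikram, Mohanta and Mukherjee \cite{BMM} in general. All these results require $\|T\|<1$. For $T\ne0$ they rest on Nou's Khintchine inequality \cite{No}, whose constant blows up as $|q|\to1$.

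The construction itself allows $\|T\|=1$, and new phenomena appear there. The twisted inner product may degenerate, the generators may satisfy algebraic relations, and tensor products of non-injective factors occur. Factoriality of mixed $q$-Gaussian algebras in this range was recently characterised by H.~Yang \cite{YH}. As far as we know, the $w^\ast$-CMAP has been available only for special twists that lead to injective algebras, free or graph products, or groups acting on cube complexes (cf. \cite{RX,Bo,GH,Mi}).

Our aim is to treat the range $\|T\|\le1$ directly. We write second quantisation as a convolution with a positive operator $E(t)$, $0\le t\le1$, built from the antipode of the Fock space. The formula makes sense for complex parameters, and it defines completely bounded maps as soon as $E(z)$ is bounded on the unit disc and $E(t)$ is invertible for $0\le t<1$. The main observation is that $E(t)$ is both decreasing and analytic. A non-negative decreasing analytic function cannot reach zero early, and this gives the lower bound that takes the place of the Khintchine inequality.

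We say that a twist is \textbf{locally finite} if the identity of $\HH$ is a strong limit of finite rank contractions that pass through $T$ and preserve the real structure (Definition \ref{def:locfin}). Every twist on a finite-dimensional space is locally finite, and so is every mixed $q$-twist.

\begin{thm}\label{Th:CMAP}
Let $T$ be a locally finite crossing symmetric twist, with $\|T\|\le1$, whose field operators are bounded. Then $\Gamma_T(\HH)$ has the $w^\ast$-complete metric approximation property.
\end{thm}

\begin{cor}\label{Cor:main}
In each of the following cases $\Gamma_T(\HH)$ has the $w^\ast$-CMAP, and the $C^\ast$-algebra $\mathcal A_T(\HH)$ generated by the field operators has the complete metric approximation property.
\begin{enumerate}[{\normalfont (i)}]
\item $\Gamma_T(\HH)$ is a mixed $q$-Araki-Woods algebra, built from any family of orthogonal groups, with $-1\le q_{ij}\le1$ and $q_{ii}\neq1$ for all $i,j$.
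\item $T$ is a crossing symmetric twist on a finite-dimensional space $\HH$, and for some $n\ge2$ no non-zero vector of $\HH^{\otimes n}$ is fixed by all of $T_1,\dots,T_{n-1}$.
\end{enumerate}
The condition $q_{ii}\ne1$ in {\normalfont (i)} and the condition on fixed vectors in {\normalfont (ii)} are each equivalent to boundedness of the field operators.
\end{cor}

Part (i) contains the main theorems of \cite{ABW} and \cite{BMM}, and its proof uses neither of them. One might now hope that every twisted Araki-Woods algebra has the $w^\ast$-CMAP. This is false. Local finiteness cannot be removed from Theorem \ref{Th:CMAP}, even when the usual polynomial estimates hold.

\begin{thm}\label{Th:counter}
There is a crossing symmetric twist $T$ of norm one on a separable Hilbert space such that:
\begin{enumerate}[{\normalfont (i)}]
\item the field operators are bounded and the vacuum state is a faithful trace;
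\item the projections onto Wick words of length $n$ are completely bounded, with cb norms growing at most polynomially in $n$;
\item $\Gamma_T(\HH)$ has neither the $w^\ast$-OAP nor the Haagerup property.
\end{enumerate}
\end{thm}

The twist is explicit. The obstruction is a telescoping sum of averages, of the kind used by Enflo \cite{En} and Davie \cite{Da} for Banach spaces and by Lafforgue and de la Salle \cite{LS} for groups. We do not settle the case of locally finite twists with unbounded field operators, such as mixed algebras in which some $q_{ii}$ equals $1$.

The paper is organised as follows. Section \ref{prelim} collects the definitions and the Wick formula. Section \ref{conv} gives the convolution formula for second quantisation, and Section \ref{radial} deduces polynomial bounds for radial multipliers. Theorem \ref{Th:CMAP} and Corollary \ref{Cor:main} are proved in Section \ref{proofs}, and Theorem \ref{Th:counter} in Section \ref{counter}.

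\section{Preliminaries}\label{prelim}

\subsection{Some notation}
Inner products are linear in the second variable, and $\odot$ is the algebraic tensor product. If an operator $X$ acts on one or two tensor legs, then $X_i$ is its copy acting on leg $i$, or on legs $i$ and $i+1$. The symmetric group is $\Sym_n$, and $w_n$ is its longest element.

\subsection{Approximation properties}
A von Neumann algebra $\M$ has the $w^\ast$-CMAP if there is a net of normal finite rank complete contractions $\theta_i\colon\M\to\M$ with $\theta_i(x)\to x$ ultraweakly for all $x\in\M$. The \textbf{complete metric approximation property} of a $C^\ast$-algebra is defined in the same way, with norm convergence and without normality. The algebra $\M$ has the $w^\ast$-OAP if some net of normal finite rank maps satisfies
\begin{equation}\label{eq:stable}
(\Id\otimes\theta_i)(x)\to x\quad\text{ultraweakly for all }x\in\B(\ell^2)\overline{\otimes}\M.
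\end{equation}
For a net that is bounded in cb norm, \eqref{eq:stable} follows from pointwise ultraweak convergence on $\M$. A tracial algebra $(\M,\tau)$ has the \textbf{Haagerup property} if the identity is a pointwise ultraweak limit of normal trace-preserving unital completely positive (ucp) maps that are compact on $L^2(\M,\tau)$.

\subsection{Twisted Araki-Woods algebras}
A \textbf{twist} on a complex Hilbert space $\HH$ is a self-adjoint contraction $T\in\B(\HH\otimes\HH)$ such that $T_1T_2T_1=T_2T_1T_2$. For $w\in\Sym_n$ let $T_w$ be the product of the $T_i$ along a reduced expression of $w$; it does not depend on the expression. By \cite[Section 2]{BS}, the operator
\[
\Sigma_n=\sum_{w\in\Sym_n}T_w
\]
is positive. Let $\F_n$ be the separated completion of $\HH^{\otimes n}$ for $\langle\xi,\eta\rangle_T=\langle\xi,\Sigma_n\eta\rangle$, with $\F_0=\C\Omega$. The \textbf{twisted Fock space} is $\F=\bigoplus_{n\ge0}\F_n$. We write $\F^{\rm fin}$ for the algebraic direct sum, $p_n$ for the projection onto $\F_n$, and $\one$ for the identity of $\F$.

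There is a factorisation
\begin{equation}\label{eq:factor}
\Sigma_{j+m}=(\Sigma_j\otimes\Sigma_m)R_{j,m},
\end{equation}
where $R_{j,m}$ is the sum of the $T_w$ over the shortest representatives of the cosets $(\Sym_j\times\Sym_m)w$. Each summand selects $j$ legs and moves them to the front without changing their order. For example, $R_{1,m}=1+T_1+T_1T_2+\dots+T_1\cdots T_m$. Put $R_{j,m}=0$ if an index is negative. Sorting the summands according to whether the first, respectively the last, leg is selected gives, for $j+m\ge1$,
\begin{align}
R_{j,m}&=1\otimes R_{j-1,m}+T_jT_{j-1}\cdots T_1(1\otimes R_{j,m-1}),\label{eq:first}\\
R_{j,m}&=R_{j,m-1}\otimes1+T_jT_{j+1}\cdots T_{j+m-1}(R_{j-1,m}\otimes1).\label{eq:last}
\end{align}
Making the selection in two stages gives, for $j\ge1$,
\begin{equation}\label{eq:coass}
(R_{1,j-1}\otimes1)R_{j,m}=(1\otimes R_{j-1,m})R_{1,j+m-1}.
\end{equation}

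Since $\Sigma_n$ need not be invertible, we use an inequality of Reid \cite{Re} to pass from $\HH^{\otimes n}$ to $\F_n$.

\begin{lem}\label{lem:Reid}
Let $\Sigma\ge0$ and $Y$ be bounded operators such that $\Sigma Y$ is self-adjoint. Then $\pm\Sigma Y\le\|Y\|\Sigma$. Hence $Y$ induces a self-adjoint operator of norm at most $\|Y\|$ on the separated completion for $\langle\cdot,\Sigma\,\cdot\rangle$.
\end{lem}
\begin{proof}
We have $(\Sigma Y)^2=\Sigma YY^*\Sigma\le\|Y\|^2\Sigma^2$, and the square root is operator monotone.
\end{proof}

By Lemma \ref{lem:Reid} and \eqref{eq:factor}, concatenation of tensors induces bounded maps
\[
\mu_{j,m}\colon\F_j\otimes\F_m\to\F_{j+m},
\]
and $\mu_{j,m}^*$ is induced by $R_{j,m}$. Together they form an associative product $\mu$ on $\F^{\rm fin}$. For $\xi\in\F^{\rm fin}$, the \textbf{creation operator} $a^*(\xi)$ is left multiplication by $\xi$, and the \textbf{annihilation operator} $a(\xi)$ is its formal adjoint. Both are bounded on each $\F_n$.

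Now fix a real subspace $\HH_\R\subset\HH$, not necessarily closed, such that $\HH_\R\cap i\HH_\R=\{0\}$ and $\HH_\C=\HH_\R+i\HH_\R$ is dense. Let $v\mapsto\bar v$ be the conjugation of $\HH_\C$, and put $C(v\otimes w)=\langle\bar v,w\rangle$ for $v,w\in\HH_\C$.

\begin{defn}
The twist $T$ is \textbf{crossing symmetric} if it preserves $\HH_\C^{\odot2}$ and $C_1T_2=C_2T_1$ on $\HH_\C^{\odot3}$. The \textbf{field operators} are $s(v)=a^*(v)+a(\bar v)$, $v\in\HH_\C$. If each of them is bounded, we denote by $\widetilde\Gamma_T(\HH)$, $\mathcal A_T(\HH)$ and $\Gamma_T(\HH)$ the unital $\ast$-algebra, $C^\ast$-algebra and von Neumann algebra that they generate on $\F$.
\end{defn}

In finite dimension, the compatible crossing symmetric braided twists of \cite{CL} satisfy this definition (cf. \cite[Section 2.3]{YZ}). Note that $\|a^*(v)\|\le\|s(v)\|$, because $a^*(v)$ is the subdiagonal part of $s(v)$.

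\begin{ex}\label{ex:mixed}
For each $i$ in an index set, let $\HH_{\R,i}$ be a non-zero real Hilbert space with a continuous one-parameter orthogonal group, and let $A_i$ be its analytic generator. Let $\HH_i$ be the completion of the complexification for the inner product $\langle\cdot,2A_i(1+A_i)^{-1}\cdot\rangle$. Put $\HH=\bigoplus_i\HH_i$, and let $\HH_\R$ be the algebraic direct sum of the $\HH_{\R,i}$. Given $q_{ij}=q_{ji}\in[-1,1]$, the formula
\[
T(v\otimes w)=q_{ij}\,w\otimes v\qquad(v\in\HH_i,\ w\in\HH_j)
\]
defines a crossing symmetric twist, and $a(v)a^*(w)=\langle v,w\rangle\one+q_{ij}a^*(w)a(v)$ for such $v,w$. The resulting algebra is the \textbf{mixed $q$-Araki-Woods algebra}. A single summand gives the $q$-Araki-Woods algebra.
\end{ex}

\subsection{Wick formula}
Let $T$ be crossing symmetric. For $j+m=n$ define linear maps on $\HH_\C^{\odot n}$ by
\[
U_{j,m}(v_1\otimes\dots\otimes v_n)=a^*(v_1)\cdots a^*(v_j)\,a(\bar v_{j+1})\cdots a(\bar v_n).
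\]
The \textbf{Wick word} of length $n$ associated with $\xi\in\HH_\C^{\odot n}$ is
\begin{equation}\label{eq:Wick}
W(\xi)=\sum_{j+m=n}U_{j,m}(R_{j,m}\xi).
\end{equation}
It satisfies $W(\xi)\Omega=\xi$. The next fact is known for strictly contractive tracial twists (cf. \cite{BKS,Kr}). We include a proof that covers our setting.

\begin{prop}\label{prop:Wick}
The linear span of the Wick words is the unital algebra generated by the field operators.
\end{prop}
\begin{proof}
For $v\in\HH_\C$, the operator $a(\bar v)$ is induced on $\HH_\C^{\odot n}$ by
\[
\partial_v\xi=C_1(v\otimes R_{1,n-1}\xi)=\sum_{i=1}^nC_1T_2\cdots T_i(v\otimes\xi)=\sum_{i=1}^nC_iT_{i-1}\cdots T_1(v\otimes\xi).
\]
The last equality is repeated use of crossing symmetry. Apply this to $\xi=\eta\otimes\zeta$ with $\eta\in\HH_\C^{\odot j}$, and separate the terms with $i\le j$ from those with $i>j$. We get
\[
a(\bar v)a^*(\eta)=a^*(\partial_v\eta)+U_{j,1}\big(T_j\cdots T_1(v\otimes\eta)\big).
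\]
Hence, for $\xi\in\HH_\C^{\odot(j+m)}$,
\[
s(v)U_{j,m}(\xi)=U_{j+1,m}(v\otimes\xi)+U_{j,m+1}\big(T_j\cdots T_1(v\otimes\xi)\big)+U_{j-1,m}\big((\partial_v\otimes1)\xi\big).
\]
Here $\partial_v$ acts on the first $j$ legs, and the last term is absent if $j=0$. Replace $\xi$ by $R_{j,m}\xi$ and sum over $j+m=n$. By \eqref{eq:first} and \eqref{eq:coass},
\[
s(v)W(\xi)=W(v\otimes\xi)+W(\partial_v\xi).
\]
Both inclusions follow by induction on the length.
\end{proof}

\subsection{Locally finite twists}
\begin{defn}\label{def:locfin}
An operator $k\in\B(\HH)$ is \textbf{transparent} if
\[
(k\otimes1)T=T(1\otimes k)\quad\text{and}\quad(1\otimes k)T=T(k\otimes1).
\]
The twist $T$ is \textbf{locally finite} if there is a net of transparent finite rank contractions that preserve $\HH_\R$ and converge strongly to the identity.
\end{defn}

The transparent operators form a unital $\ast$-algebra. If $k$ is transparent, then $k^{\otimes n}$ commutes with every $T_i$, so it induces an operator of norm at most $\|k\|^n$ on $\F_n$. The direct sum $\F(k)$ of these operators is the \textbf{first quantisation} of $k$. For a scalar $z$, the operator $\F(z)$ multiplies $\F_n$ by $z^n$.

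\section{A convolution formula for second quantisation}\label{conv}

In this section we realise second quantisation by a formula that is valid on all of $\B(\F)$ and for every twist. For $T=0$, expressions of this kind are familiar from work on radial multipliers (cf. \cite{HR,HM,De}). For $q$-deformations, second quantisation was constructed in \cite{BKS,W1}.

Let $\mathcal M$ be the space of matrices $x=(x_{m,n})_{m,n\ge0}$ with $x_{m,n}\in\B(\F_n,\F_m)$. We regard them as sesquilinear forms on $\F^{\rm fin}$ and order them accordingly. Thus $\mathcal M$ contains $\B(\F)$ and all first quantisations. Define the \textbf{convolution} $x\ast y=\mu(x\otimes y)\mu^*$, that is,
\[
(x\ast y)_{m,n}=\sum_{\substack{m_1+m_2=m\\ n_1+n_2=n}}\mu_{m_1,m_2}(x_{m_1,n_1}\otimes y_{m_2,n_2})\mu_{n_1,n_2}^*.
\]
This product is associative, its unit is $p_0$, and $x\ast y\ge0$ whenever $x,y\ge0$. Directly from the definition,
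\begin{align}
|\xi\rangle\langle\eta|\ast\one&=a^*(\xi)a(\eta)&&(\xi,\eta\in\F^{\rm fin}),\label{eq:rankone}\\
\F(k)(x\ast y)\F(l)&=\big(\F(k)x\F(l)\big)\ast\big(\F(k)y\F(l)\big)&&(k,l\text{ transparent}).\label{eq:hom}
\end{align}

The braid relation implies $T_{w_n}T_i=T_{n-i}T_{w_n}$. So the self-adjoint contraction $T_{w_n}$ commutes with $\Sigma_n$, and its square commutes with each $T_i$. The \textbf{antipode} is the self-adjoint contraction $S$ on $\F$ induced by $(-1)^nT_{w_n}$ in degree $n$. It commutes with all first quantisations. For transparent $h$ put
\[
E(h)=\big(\F(h)S\big)\ast\one.
\]
This is a diagonal matrix. For a scalar $z$ we write $E(z)$ for $E(z1)$.

\begin{lem}\label{lem:E}
Let $h$ be transparent.
\begin{enumerate}[{\normalfont (i)}]
\item On $\F_n$, $n\ge1$, the operator $E(h)$ is induced by
\[
Z_n(h)=(1-h_1T_1\cdots T_{n-1})\cdots(1-h_1T_1)(1-h_1).
\]
\item $S\ast\one=\one\ast S=p_0$, and $\F(h)\ast E(h)=\one$.
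\item If $0\le h\le1$ and $0\le s\le t\le1$, then $0\le E(th)\le E(sh)\le\one$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By definition, $E(h)$ is induced by $Z_n=\sum_{j=0}^n(-1)^j(h^{\otimes j}T_{w_j}\otimes1)R_{j,n-j}$. We have $T_{w_j}=T_1\cdots T_{j-1}(T_{w_{j-1}}\otimes1)$, and $T_1\cdots T_{n-1}h_i=h_{i+1}T_1\cdots T_{n-1}$ for $i<n$. Therefore
\[
(h^{\otimes j}T_{w_j}\otimes1)T_j\cdots T_{n-1}=h_1T_1\cdots T_{n-1}(h^{\otimes(j-1)}T_{w_{j-1}}\otimes1)\qquad(1\le j\le n).
\]
Now \eqref{eq:last} gives $Z_n=(1-h_1T_1\cdots T_{n-1})(Z_{n-1}\otimes1)$, and (i) follows by induction.

(ii) For $h=1$ the last factor in (i) vanishes, so $S\ast\one=p_0$. The element $\one$ has the two-sided convolution inverse $\sum_{m\ge0}(p_0-\one)^{\ast m}$, a finite sum in each degree. Hence also $\one\ast S=p_0$. By \eqref{eq:hom},
\[
\F(h)\ast E(h)=\big(\F(h)(\one\ast S)\big)\ast\one=\one.
\]

(iii) The operator $E(th)$ is self-adjoint on $\F_n$, so $\Sigma_nZ_n(th)$ is self-adjoint. For $t<1$ each factor of $Z_n(th)$ is invertible. Then $\Sigma_nZ_n(th)^{-1}$ is self-adjoint too, and Lemma \ref{lem:Reid} shows that $E(th)$ is invertible on $\F_n$. A norm-continuous path of invertible self-adjoint operators that starts at the identity consists of positive operators. Thus $E(th)\ge0$ for $t<1$, and for $t=1$ by continuity.

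For $t>0$, part (ii) and \eqref{eq:hom} give
\[
E(sh)=\big(\F(sh)S\big)\ast\F(th)\ast E(th)=\big(\F(th)E(s/t)\big)\ast E(th).
\]
The diagonal matrices $\F(th)$ and $E(s/t)$ are positive, commute, and equal $1$ in degree zero. Their product therefore dominates $p_0$, and $E(sh)\ge E(th)$. Finally, $E(0)=\one$.
\end{proof}

\begin{rem}
The first identity in (ii) is the antipode axiom for the Nichols algebra of $T$ (cf. \cite{AS}). For $q$ times the flip it is the cancellation, with coefficients $(-1)^jq^{\binom j2}$, that underlies \cite{Av,W2}. The operator $\Sigma_nZ_n(h)$ is a symmetriser of type B, as in \cite{BEH}. The deformation argument for positivity comes from \cite{Za,BS}.
\end{rem}

For a transparent contraction $k$ and $z\in\C$ define a map on $\mathcal M$ by
\begin{equation}\label{eq:Gamma}
\Gamma_z(k)(x)=\big(\F(zk)\,x\,\F(zk^*)\big)\ast E(z^2kk^*).
\end{equation}
We call $\Gamma(k)=\Gamma_1(k)$ the \textbf{second quantisation} of $k$. Note that $\Gamma_r(k)=\Gamma(rk)$ for $0\le r\le1$.

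\begin{thm}\label{Th:second}
Let $k$ be a transparent contraction.
\begin{enumerate}[{\normalfont (i)}]
\item The map $V_k=(\F(k^*)\otimes E(kk^*)^{1/2})\mu^*$ extends to an isometry $\F\to\F\otimes\F$, and $\Gamma(k)(x)=V_k^*(x\otimes\one)V_k$ for $x\in\B(\F)$. So $\Gamma(k)$ is a normal ucp map on $\B(\F)$.
\item If transparent contractions $k_i$ converge strongly to $1$, then $\Gamma(k_i)(x)\to x$ ultraweakly for all $x\in\B(\F)$.
\item If $T$ is crossing symmetric and $k\HH_\R\subset\HH_\R$, then $\Gamma_z(k)(W(\xi))=z^nW(k^{\otimes n}\xi)$ for $\xi\in\HH_\C^{\odot n}$ and $z\in\C$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Lemma \ref{lem:E}, $V_k^*V_k=\F(kk^*)\ast E(kk^*)=\one$ as forms on $\F^{\rm fin}$. The stated formula is \eqref{eq:Gamma}.

(ii) Since $\|k_i^*v-v\|^2\le2\|v\|^2-2\operatorname{Re}\langle v,k_iv\rangle$, the adjoints also converge strongly to $1$. So each matrix entry of $\Gamma(k_i)(x)$ converges strongly to the corresponding entry of $x\ast E(1)=x\ast p_0=x$. The net is bounded by (i), hence it converges ultraweakly.

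(iii) By \eqref{eq:hom} and Lemma \ref{lem:E}(ii), every $y\in\mathcal M$ satisfies
\[
\Gamma_z(k)(y\ast\one)=\big(\F(zk)y\F(zk^*)\big)\ast\F(z^2kk^*)\ast E(z^2kk^*)=\big(\F(zk)y\F(zk^*)\big)\ast\one.
\]
By \eqref{eq:rankone} and the relation $k\bar v=\overline{kv}$, the map $\Gamma_z(k)$ therefore sends $U_{j,m}(\xi)$ to $z^nU_{j,m}(k^{\otimes n}\xi)$. Since $k^{\otimes n}$ commutes with $R_{j,m}$, the claim follows from \eqref{eq:Wick}.
\end{proof}

\section{Estimating radial multipliers}\label{radial}

Throughout this section $T$ is crossing symmetric with bounded field operators, and $k$ is a transparent contraction that preserves $\HH_\R$. We estimate the projection onto Wick words of a given length, composed with the second quantisation of $k$.

\begin{thm}\label{Th:poly}
Suppose that $k$ has finite rank. Then there are constants $K,d$ and normal maps $P_{n,k}$ on $\B(\F)$ such that $\|P_{n,k}\|_{cb}\le K(n+1)^d$,
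\[
P_{n,k}(W(\xi))=\delta_{n,m}W(k^{\otimes m}\xi)\qquad(\xi\in\HH_\C^{\odot m}),
\]
and $\Gamma(rk)=\sum_{n\ge0}r^nP_{n,k}$ for $0\le r<1$.
\end{thm}

Put $h=kk^*$ and
\[
G_j=\big(\F(h)p_j\big)\ast\one\ge0,\qquad D_j=\big(\F(h)Sp_j\big)\ast\one,
\]
so that $E(zh)=\sum_jz^jD_j$ in each degree. Most of the work goes into showing that this series converges in norm beyond the unit disc.

\begin{thm}\label{Th:analytic}
If $k$ has finite rank, then $\sum_j\|D_j\|r_0^j<\infty$ for some $r_0>1$.
\end{thm}

We need two lemmas. The first shows that the antipode decays exponentially, even when $\|T_{w_n}\|=1$ for every $n$. Let $\K\subset\HH$ be a finite-dimensional subspace with $T(\K\otimes\K)\subset\K\otimes\K$. Put
\[
L_n=\Sigma_n\K^{\otimes n},\qquad\sigma_n=\|T_{w_n}|_{L_n}\|\le1,
\]
where the norm is the untwisted one. The space $L_n$ is invariant under $T_{w_n}$ and maps bijectively onto the image of $\K^{\otimes n}$ in $\F_n$. Comparing spectral radii, we see that $\sigma_n$ is also the norm of $S$ on this image.

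\begin{lem}\label{lem:decay}
\begin{enumerate}[{\normalfont (i)}]
\item If $a^*(v)$ is bounded for all $v\in\K$, then for large $m$ no non-zero vector of $\K^{\otimes m}$ is fixed by all the $T_i$.
\item If $\K^{\otimes m}$ has no such vector, then $\sigma_m<1$, and $\sigma_n=O(\rho^n)$ for some $0<\rho<1$.
\end{enumerate}
Both statements hold for an arbitrary twist.
\end{lem}
\begin{proof}
(i) Let $e_1,\dots,e_N$ be an orthonormal basis of $\K$ and $b=\max_i\|a^*(e_i)\|$. Expanding a unit vector $\xi\in\K^{\otimes m}$ in the product basis gives $\|\xi\|_T^2\le(Nb^2)^m$. If $\xi$ is fixed by all the $T_i$, then $\|\xi\|_T^2=m!$. This is impossible for large $m$.

(ii) The space $\mathsf E=\{\xi\in\K^{\otimes m}:T_{w_m}^2\xi=\xi\}$ is invariant under each $T_i$. For each $i$ we can write $T_{w_m}=T_uT_i$ with $u\in\Sym_m$. Thus $\|\xi\|=\|T_{w_m}\xi\|\le\|T_i\xi\|\le\|\xi\|$ on $\mathsf E$, and so $T_i^2=1$ there. Hence $w\mapsto T_w|_{\mathsf E}$ is a representation of $\Sym_m$, and $\Sigma_m\mathsf E$ consists of fixed vectors. By hypothesis $\Sigma_m\mathsf E=\{0\}$. Since $\Sigma_m$ is injective on $L_m$, we get $\mathsf E\cap L_m=\{0\}$, which means that $\sigma_m<1$.

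By \eqref{eq:factor}, $L_{j+l}\subset L_j\otimes L_l$. Also $T_{w_{j+l}}=T_u(T_{w_j}\otimes T_{w_l})$ for some permutation $u$. Hence $\sigma_{j+l}\le\sigma_j\sigma_l$, and exponential decay follows.
\end{proof}

The second lemma turns analyticity into a lower bound.

\begin{lem}\label{lem:lower}
Suppose that $K_0=\sum_j\|D_j\|r_0^j<\infty$, and let $0<t_1\le1$ with $t_1<r_0$. Then there are $c>0$ and $d\ge0$ such that
\[
E(th)\ge c\,(t_1-t)^d\,\one\qquad(0\le t<t_1).
\]
\end{lem}
\begin{proof}
Let $\xi\in\F$ be a unit vector and $f(z)=\langle\xi,E(zh)\xi\rangle$. This function is holomorphic and bounded by $K_0$ for $|z|<r_0$, and $f(0)=1$. By Lemma \ref{lem:E} it is non-negative and non-increasing on $[0,t_1]$.

Fix $r_1\in(t_1,r_0)$. By Jensen's formula, $f$ has at most $d=\lfloor\log K_0/\log(r_0/r_1)\rfloor$ zeros in the disc $|z|<r_1$, counted with multiplicity. Divide $f$ by the Blaschke factors $r_1(z-\alpha)/(r_1^2-\bar\alpha z)$ of these zeros. The quotient $g$ has no zeros in this disc, $|g|\le K_0$ there, and $|g(0)|\ge1$. Harnack's inequality for $\log K_0-\log|g|$ gives $|g|\ge c_1$ on $[0,t_1]$, where $c_1>0$ depends only on $K_0$, $r_1$ and $t_1$.

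Cut $[t,t_1]$ into $d+1$ equal intervals and put $\eta=(t_1-t)/(2d+2)$. The open discs of radius $\eta$ around the midpoints are disjoint. So some midpoint $s$ is at distance at least $\eta$ from each of these zeros. At $s$, every Blaschke factor has modulus at least $\eta/(2r_1)$, a number less than one. Thus
\[
f(t)\ge f(s)\ge c_1\Big(\frac{t_1-t}{4r_1(d+1)}\Big)^d.
\]
None of the constants depends on $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:analytic}]
Let $\K=k\HH$. The subspace $k\HH_\C$ is dense in the finite-dimensional space $\K$, so $\K\subset\HH_\C$. Also $\K\otimes\K$ is invariant under $T$, and Lemma \ref{lem:decay} gives $\sigma_j=O(\rho^j)$ with $0<\rho<1$. The positive operator $\F(h)p_j$ commutes with $S$ and is supported on the image of $\K^{\otimes j}$. Therefore
\begin{equation}\label{eq:DG}
-\sigma_jG_j\le D_j\le\sigma_jG_j.
\end{equation}
By \eqref{eq:rankone}, $G_j$ is a finite sum of operators $a^*(\xi)a(\xi)$ with $\xi\in\K^{\otimes j}$, so it is bounded. To control its growth we use Lemma \ref{lem:E}(ii) in the form
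\begin{equation}\label{eq:partition}
\sum_{j\ge0}t^j\big(\F(h)p_j\big)\ast E(th)=\one\qquad(0\le t\le1).
\end{equation}
All the summands are positive.

We first find $t_0>0$ with $E(t_0h)\ge\frac12$. Choose $J$, and then $t_0\in(0,1)$, such that
\[
\sum_{j=1}^Jt_0^j\|G_j\|+2\sum_{j>J}\sigma_j\le\frac12.
\]
The inequality $E(t_0h)\ge\frac12$ holds on $\F_0$. Suppose that it holds on $\F_m$ for all $m<n$. On $\F_n$, the $j$-th summand of \eqref{eq:partition} involves $E(t_0h)$ only in degree $n-j$. Hence $t_0^jG_j\le2$ on $\F_n$ for every $j\ge1$. By \eqref{eq:DG} and the choice of $J$ and $t_0$, the operator $E(t_0h)-\one=\sum_{j\ge1}t_0^jD_j$ has norm at most $\frac12$ on $\F_n$. This completes the induction.

Now let $t_*\ge t_0$ be the supremum of those $t\in[0,1]$ for which $E(th)\ge c_t\one$ with some $c_t>0$. By monotonicity, every $t\in(0,t_*)$ has this property, and then \eqref{eq:partition} gives $\|G_j\|\le c_t^{-1}t^{-j}$. By \eqref{eq:DG},
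\[
\sum_j\|D_j\|r_0^j<\infty\qquad\text{whenever }0<r_0<t_*/\rho.
\]
If $t_*<1$, choose $t_*<t_1<r_0<\min(1,t_*/\rho)$. Lemma \ref{lem:lower} then bounds $E(th)$ from below for all $t<t_1$, contrary to the definition of $t_*$. So $t_*=1$, and any $r_0\in(1,1/\rho)$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:poly}]
Theorem \ref{Th:analytic} and Lemma \ref{lem:lower}, with $t_1=1$, give
\[
\|E(zh)\|\le K_0\quad(|z|\le1),\qquad E(th)\ge c(1-t)^d\one\quad(0\le t<1).
\]
Let $0<r<1$ and $|z|\le r$. Comparing \eqref{eq:Gamma} with the definition of the isometry $V_{rk}$, we obtain, for $x\in\B(\F)$,
\[
\Gamma_z(k)(x)=V_{rk}^*\Big(\F(z/r)\,x\,\F(z/r)\otimes E(r^2h)^{-1/2}E(z^2h)E(r^2h)^{-1/2}\Big)V_{rk}.
\]
Since $\F(z/r)$ is a contraction, $\Gamma_z(k)$ is a normal map on $\B(\F)$ with
\[
\|\Gamma_z(k)\|_{cb}\le K_0c^{-1}(1-r)^{-d}.
\]
Both $\F(z/r)$ and $E(z^2h)$ are norm-holomorphic for $|z|<r$. As $r$ is arbitrary, $z\mapsto\Gamma_z(k)$ is holomorphic on the open unit disc, with values in the Banach space of normal completely bounded maps. Let $P_{n,k}$ be its Taylor coefficients. For $n\ge1$, Cauchy's estimate on the circle of radius $n/(n+1)$ gives
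\[
\|P_{n,k}\|_{cb}\le eK_0c^{-1}(n+1)^d,
\]
while $P_{0,k}=\Gamma(0)$ is ucp. The action on Wick words follows from Theorem \ref{Th:second}(iii).
\end{proof}

\begin{rem}\label{rem:rank}
The last proof uses the finite rank of $k$ only through Theorem \ref{Th:analytic}. The conclusion of Theorem \ref{Th:poly} therefore holds whenever $\sum_j\|D_j\|r_0^j<\infty$ for some $r_0>1$.
\end{rem}

\section{Proof of Theorem \ref{Th:CMAP}}\label{proofs}

It remains to truncate the series in Theorem \ref{Th:poly}, following Haagerup \cite{Ha}.

\begin{proof}[Proof of Theorem \ref{Th:CMAP}]
Let $(k_i)$ be a net as in Definition \ref{def:locfin}. By Proposition \ref{prop:Wick}, the map $P_{n,k_i}$ sends $\widetilde\Gamma_T(\HH)$ into its finite-dimensional subspace $W((k_i\HH)^{\otimes n})$. Being normal, it sends all of $\Gamma_T(\HH)$ there. Given $i$ and $0<r<1$, use Theorem \ref{Th:poly} to choose $N$ with
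\[
\sum_{n>N}r^n\|P_{n,k_i}\|_{cb}\le1-r.
\]
Since $\Gamma(rk_i)$ is ucp, the map
\[
\theta_{i,r}=\frac1{2-r}\sum_{n=0}^Nr^nP_{n,k_i}
\]
is completely contractive, and $\|\theta_{i,r}-\Gamma(rk_i)\|_{cb}\le2(1-r)$. It restricts to a normal finite rank map from $\Gamma_T(\HH)$ into $\widetilde\Gamma_T(\HH)$. Along the product net, with $r\to1$, we have $rk_i\to1$ strongly. Theorem \ref{Th:second}(ii) now shows that $\theta_{i,r}(x)\to x$ ultraweakly for every $x\in\Gamma_T(\HH)$.
\end{proof}

The same maps work for the $C^\ast$-algebra.

\begin{cor}\label{cor:Cstar}
Suppose in addition that $\|a^*(k_iv-v)\|\to0$ for every $v\in\HH_\C$. Then $\mathcal A_T(\HH)$ has the complete metric approximation property.
\end{cor}
\begin{proof}
By \eqref{eq:Wick}, $\Gamma(rk_i)(W(\xi))=r^nW(k_i^{\otimes n}\xi)$ converges to $W(\xi)$ in norm. So the contractions $\theta_{i,r}$ converge to the identity on a dense subspace of $\mathcal A_T(\HH)$.
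\end{proof}

For the mixed algebras we need one result of Houdayer and Ricard.

\begin{lem}[{\cite[Proposition 3.17]{HR}}]\label{lem:HR}
On each space $\HH_i$ of Example \ref{ex:mixed}, the identity is a strong limit of finite rank contractions that preserve $\HH_{\R,i}$.
\end{lem}

\begin{proof}[Proof of Corollary \ref{Cor:main}]
(i) Let $v\in\HH_i$ be a unit vector, and put $b_n=\|a^*(v)|_{\F_n}\|^2$ and $q=\max(q_{ii},0)$. The relation $a(v)a^*(v)=\one+q_{ii}a^*(v)a(v)$ gives $b_0=1$ and $b_n\le1+qb_{n-1}$. If $q_{ii}\ne1$, it follows that $\|a^*(v)\|\le(1-q)^{-1/2}$. If $q_{ii}=1$, then $\|a^*(v)^n\Omega\|^2=n!$, so $a^*(v)$ is unbounded.

Every operator that is block diagonal for $\HH=\bigoplus_i\HH_i$ is transparent. Take the contractions of Lemma \ref{lem:HR} on finitely many summands, and zero on the others. This shows that $T$ is locally finite. Each vector of $\HH_\C$ has finitely many non-zero components, so the bound above gives the hypothesis of Corollary \ref{cor:Cstar}.

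(ii) Here we may take $k_i=1$, so only the equivalence with boundedness has to be proved. One implication is Lemma \ref{lem:decay}(i). For the other, Lemma \ref{lem:decay}(ii) with $\K=\HH$ provides $m$ with $\sigma_m<1$. Let $G=p_1\ast\one$. On $\F_n$ it equals $\mu_{1,n-1}\mu_{1,n-1}^*$ and is induced by $R_{1,n-1}$. Since $a^*(v)a(v)\le\|v\|^2G$, it suffices to bound the norm $\lambda$ of $G$ on $\F_0\oplus\dots\oplus\F_N$ independently of $N$. Choose a unit vector $\xi\in\F_n$, $n\le N$, with $G\xi=\lambda\xi$. If $n<m$, then $\lambda\le m$ by Lemma \ref{lem:Reid}, so assume that $n\ge m$.

On $\HH^{\otimes n}$ put $R^{(j)}=1^{\otimes(j-1)}\otimes R_{1,n-j}$ and $\Delta_j=R^{(j)}\cdots R^{(1)}$. As a map $\F_n\to\HH^{\otimes j}\otimes\F_{n-j}$, the operator $\Delta_j$ is the adjoint of iterated multiplication, so $\|\Delta_j\xi\|^2\le\lambda^j$. By \eqref{eq:factor} and \eqref{eq:coass}, $\Delta_j=(\Sigma_j\otimes1)R_{j,n-j}$, so $\Delta_m\xi\in L_m\otimes\F_{n-m}$. If $Y$ acts on the first $j<n$ legs, then
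\[
R^{(1)}Y\Delta_j=(R_{1,j-1}\otimes1)Y\Delta_j+T_1\cdots T_jY\Delta_{j+1}.
\]
By induction,
\[
(R^{(1)})^m=(T_{w_m}\otimes1)\Delta_m+\sum_{j=1}^{m-1}(Y^{(j)}\otimes1)\Delta_j,
\]
where the operators $Y^{(j)}\in\B(\HH^{\otimes j})$ do not depend on $n$. Since $\langle\xi,(Y\otimes1)\Delta_j\xi\rangle_T=\langle\Delta_j\xi,(Y\otimes1)\Delta_j\xi\rangle$, we obtain
\[
\lambda^m\le\sigma_m\lambda^m+\sum_{j=1}^{m-1}\|Y^{(j)}\|\lambda^j.
\]
As $\sigma_m<1$, this bounds $\lambda$ independently of $N$.
\end{proof}

\section{Proof of Theorem \ref{Th:counter}}\label{counter}

A vector in the kernel of $1+T$ gives a quadratic relation between field operators. We use such relations to link larger and larger blocks of generators.

\subsection{The twist}
Let $A_n$ and $B_n$, $n\ge0$, be pairwise disjoint copies of $\Z_5\times\{0,1\}^n$. Each has $N_n=5\cdot2^n$ elements, which we say have level $n$. Put $A=\bigcup_nA_n$ and $B=\bigcup_nB_n$. Define a bijection $f\colon\{0,1\}^2\to\Z_5\setminus\{0\}$ by
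\[
f(0,0)=1,\qquad f(1,1)=2,\qquad f(0,1)=3,\qquad f(1,0)=4.
\]
For $a=(a_0,\dots,a_n)\in A_n$ and $b=(b_0,\dots,b_n)\in B_n$ put
\[
\varphi_n(a,b)=a_0+b_0-\sum_{i=1}^nf(a_i,b_i)\in\Z_5.
\]
Let $X_n\subset A_n\times B_n$ be the zero set of $\varphi_n$, and let $Y_n$ be its complement. Then $|X_n|=N_n^2/5$ and $|Y_n|=4N_n^2/5$. For $(a,b)\in Y_n$ there is a unique pair $(\delta,\epsilon)$ with $f(\delta,\epsilon)=\varphi_n(a,b)$. Append these digits to get $a'=(a,\delta)\in A_{n+1}$ and $b'=(b,\epsilon)\in B_{n+1}$. The map $(a,b)\mapsto(a',b')$ is a bijection from $Y_n$ onto $X_{n+1}$.

A \textbf{square} is any quadruple obtained from some $(a,b,a',b')$ by cyclic rotations and reversal. We claim that a square is determined by its first two entries. These are an element $\alpha\in A$ and an element $\beta\in B$, in some order. If both have level $n$, then $(\alpha,\beta)$ is $(a,b)$ or $(a',b')$, according as it lies in $Y_n$ or in $X_n$. Otherwise we recover $(a,b)$ by deleting the last digit of the entry of higher level. In each case $(a,b,a',b')$ is determined. Its entries are distinct, so the rotation and the direction are determined as well.

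Let $\HH=\ell^2(A\sqcup B)$, and let $\HH_\R$ be the real span of the standard basis $(e_x)$. Define
\[
T(e_x\otimes e_y)=\begin{cases}e_w\otimes e_z&\text{if $(x,y,z,w)$ is a square,}\\0&\text{if no square begins with $(x,y)$.}\end{cases}
\]
If $(x,y,z,w)$ is a square, then so is $(w,z,y,x)$. Hence $T$ is a self-adjoint partial isometry. It vanishes on $\ell^2(A)^{\otimes2}$ and on $\ell^2(B)^{\otimes2}$, and it maps each of $\ell^2(A)\otimes\ell^2(B)$ and $\ell^2(B)\otimes\ell^2(A)$ into the other. Among any three letters, two lie in the same set $A$ or $B$. So
\[
T_1T_2T_1=0=T_2T_1T_2,
\]
and $T$ is a twist of norm one. Let $\chi$ be the indicator function of the set of squares. Then
\begin{align*}
\langle e_w,C_1T_2(e_u\otimes e_x\otimes e_y)\rangle&=\chi(x,y,w,u),\\
\langle e_w,C_2T_1(e_u\otimes e_x\otimes e_y)\rangle&=\chi(u,x,y,w).
\end{align*}
These numbers agree, so $T$ is crossing symmetric. We write $s_x=s(e_x)$.

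\begin{proof}[Proof of Theorem \ref{Th:counter}, parts {\normalfont (i)} and {\normalfont (ii)}]
Take $k=1$. The antipode vanishes in degrees at least three, so $E(t)=\one-tG+t^2D_2$, where $G=p_1\ast\one$ and $D_2=(Sp_2)\ast\one$. For a unit vector $\xi\in\F^{\rm fin}$ write
\[
\langle\xi,E(t)\xi\rangle=c_0+c_1(1-t)+c_2(1-t)^2.
\]
By Lemma \ref{lem:E}, $c_0\ge0$, $c_1\ge0$ and $c_0+c_1+c_2=1$. Thus $\langle\xi,G\xi\rangle=c_1+2c_2\le2$, and
\[
\|s(v)\|\le2\sqrt2\,\|v\|\qquad(v\in\HH_\R).
\]
In particular, taking the closure of $\HH_\R$ would not change the algebra. The operator $D_2=E(1)-\one+G$ is bounded as well, so Remark \ref{rem:rank} gives (ii).

Let $J$ be the antiunitary of $\HH^{\otimes n}$ that reverses the order of the basis tensors. If $(x,y,z,w)$ is a square, then so is $(y,x,w,z)$. Hence $JT_iJ=T_{n-i}$, and $J$ commutes with $\Sigma_n$. By \eqref{eq:Wick}, $W(\xi)^*\Omega=J\xi$. Therefore $\|y^*\Omega\|=\|y\Omega\|$ for all $y\in\widetilde\Gamma_T(\HH)$, and the vacuum state $\tau$ is a trace. It is faithful because $\Omega$ is cyclic.
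\end{proof}

\subsection{The obstruction}
Put $\M=\Gamma_T(\HH)$. For $(a,b)\in A_n\times B_n$ let
\[
u_n(a,b)=\begin{cases}s_as_b&\text{if $n$ is even,}\\s_bs_a&\text{if $n$ is odd.}\end{cases}
\]
Then $\|u_n(a,b)\|\le8$. For fixed $n$ the vectors $u_n(a,b)\Omega$ are orthonormal, because $\Sigma_2=1+T$ and $T$ changes the order of $A$ and $B$. If $(a,b)\in Y_n$, then $e_a\otimes e_b-e_{b'}\otimes e_{a'}$ lies in the kernel of $1+T$. Since $\tau$ is faithful, $s_as_b=s_{b'}s_{a'}$. This relation and its adjoint give
\begin{equation}\label{eq:relation}
u_n(a,b)=u_{n+1}(a',b')\qquad((a,b)\in Y_n).
\end{equation}
For a normal completely bounded map $\theta$ on $\M$ define
\[
m_n(\theta)=\frac1{|X_n|}\sum_{(a,b)\in X_n}\tau\big(u_n(a,b)^*\,\theta(u_n(a,b))\big).
\]

\begin{lem}\label{lem:telescope}
There are $0<\rho<1$, contractions $x_n\in\operatorname{M}_{N_n}(\M)$, and normal functionals $\psi_n$ on $\operatorname{M}_{N_n}(\M)$ with $\|\psi_n\|\le40\rho^n$, such that for all $\theta$ and $n$
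\[
m_n(\theta)-m_{n+1}(\theta)=\psi_n\big((\Id\otimes\theta)(x_n)\big).
\]
\end{lem}
\begin{proof}
By \eqref{eq:relation}, $m_{n+1}(\theta)$ is the average of $\tau(u_n^*\theta(u_n))$ over $Y_n$. Hence
\[
m_n(\theta)-m_{n+1}(\theta)=\sum_{a\in A_n,\,b\in B_n}\alpha_n(a,b)\,\tau\big(u_n(a,b)^*\theta(u_n(a,b))\big),
\]
where, with $\omega=e^{2\pi i/5}$,
\[
\alpha_n=\frac{1_{X_n}}{|X_n|}-\frac{1_{Y_n}}{|Y_n|}=\frac5{4N_n^2}\sum_{j=1}^4\omega^{j\varphi_n}.
\]
The matrix $(\omega^{j\varphi_n(a,b)})_{a,b}$ is the tensor product of $(\omega^{j(a_0+b_0)})_{a_0,b_0}$, which has norm $5$, with $n$ copies of $F_j=(\omega^{-jf(\delta,\epsilon)})_{\delta,\epsilon}$. The $2\times2$ matrix $F_j$ has Hilbert-Schmidt norm $2$ and determinant $\omega^{-3j}-\omega^{-7j}\ne0$. So $\rho=\frac12\max_{1\le j\le4}\|F_j\|$ is less than one, and the operator norm of $\alpha_n$ satisfies
\[
\|\alpha_n\|\le\frac5{4N_n^2}\cdot4\cdot5(2\rho)^n=\frac{5\rho^n}{N_n}.
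\]

Suppose that $n$ is even. Put
\[
x_n=\big(\alpha_n(a,b)s_as_b\big)_{a,b}=\diag(s_a)\,(\alpha_n\otimes1)\,\diag(s_b),
\]
and
\[
\psi_n\big((y_{ab})_{a,b}\big)=\sum_{a,b}\tau(s_bs_ay_{ab})=\sum_{a,b}\langle e_a,y_{ab}e_b\rangle.
\]
The required identity holds. Moreover $\|x_n\|\le40\rho^n/N_n$, and $\|\psi_n\|\le N_n$ because $\psi_n$ is given by two vectors of norm $N_n^{1/2}$. Rescaling $x_n$ and $\psi_n$ gives the stated bounds. For odd $n$, exchange the roles of $A_n$ and $B_n$ and transpose $\alpha_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:counter}, part {\normalfont (iii)}]
Let $x=\bigoplus_nx_n\in\B(\ell^2)\overline{\otimes}\M$. Let $\psi$ be the sum of the $\psi_n$, applied to the diagonal blocks. It is a normal functional because $\sum_n\|\psi_n\|<\infty$. By Lemma \ref{lem:telescope}, the limit
\[
m(\theta)=\lim_{n\to\infty}m_n(\theta)=m_0(\theta)-\psi\big((\Id\otimes\theta)(x)\big)
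\]
exists for every normal completely bounded $\theta$. The last expression shows that every net satisfying \eqref{eq:stable} has $m(\theta_i)\to m(\Id)=1$.

If $\theta=\phi(\cdot)y$ has rank one, the Cauchy-Schwarz and Bessel inequalities give
\[
|m_n(\theta)|\le\frac{8\|\phi\|}{|X_n|}\sum_{(a,b)\in X_n}|\langle u_n(a,b)\Omega,y\Omega\rangle|\le\frac{8\|\phi\|\,\|y\Omega\|}{|X_n|^{1/2}}\longrightarrow0.
\]
So $m$ vanishes on all normal finite rank maps, and $\M$ does not have the $w^\ast$-OAP.

If $\theta$ is compact on $L^2(\M,\tau)$, then $m_n(\theta)$ is the average of its diagonal entries over an orthonormal system of size $|X_n|\to\infty$. Approximating $\theta$ in $\B(L^2(\M,\tau))$ by operators of finite rank shows again that $m(\theta)=0$. A net of normal ucp maps that converges to the identity satisfies \eqref{eq:stable}. Hence $\M$ does not have the Haagerup property.
\end{proof}

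\end{document}
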